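\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Total variation flow over Carnot groups of any step]{Sharp conditions for uniform gradient bounds in the total variation flow of graphs over Carnot groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}
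\keywords{total variation flow, minimal graphs, Carnot groups, characteristic points}

\begin{abstract}
We consider the Dirichlet problem for the total variation flow of graphs over a Carnot group of arbitrary step, endowed with Riemannian metrics $\sigma_\e$ that collapse to a sub-Riemannian one. We characterize the bounded $C^2$ domains on which the global gradient bound is stable as $\e\to0$: the boundary must be horizontally mean convex and have no flat characteristic point. On these domains the sub-Riemannian flow is smooth for all time and converges exponentially to a minimal graph. This gives a Jenkins--Serrin theorem in every Carnot group. Convexity alone is not sufficient, even in the Heisenberg group. For convex sets in step two we prove a log-Lipschitz substitute, which still implies smoothness.
\end{abstract}
\maketitle

\section{Introduction}

Total variation flows have been a standard tool in image processing since the work of Rudin, Osher and Fatemi \cite{ROF}, and models of the visual cortex \cite{CS} have led to their study in sub-Riemannian Lie groups. For graphs the flow reads $\p_tu=\dv(\nabla u/\sqrt{1+|\nabla u|^2})$. It decreases area, and its equilibria are minimal graphs. In Euclidean space, Jenkins and Serrin \cite{JS} proved that these equilibria can take arbitrary smooth boundary values exactly when the domain is mean convex. For the evolution problem see \cite{LT}.

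Capogna, Citti and Manfredini \cite{CCM1} studied this flow over Carnot groups through a family of collapsing Riemannian metrics $\sigma_\e$. Their main theorem asserts a global gradient bound, uniform in $\e$, on convex subsets of groups of step two. Mean curvature flow and non-nilpotent groups are treated in \cite{CCM2,CC2}, again for convex sets in step two. The linear estimates of \cite{CCM1} have since been extended to H\"ormander vector fields \cite{CC2}, and volume doubling is now known to be uniform over all left invariant metrics on a nilpotent group \cite{EGS}. On the nonlinear side two questions remained.

(a) What happens in step three and higher? There hyperplanes are no longer minimal, and the barriers of \cite{CCM1} are not available.

(b) Which condition on the domain replaces mean convexity, in particular at characteristic points? Jerison \cite{J} showed that these points are delicate even for the sub-Laplacian. For a related problem, the arrival time equation in the first Heisenberg group, stable gradient bounds were recently obtained in \cite{BFF} for strictly mean convex domains that are non-characteristic or axisymmetric. For the different equation of $t$-graphs see \cite{PV} and its references.

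We answer both questions with a necessary and sufficient condition. The proofs rest on four estimates.
\begin{enumerate}
\item A half-space theorem for mean convex paraboloids (Proposition \ref{halfspace}).
\item A scale invariant height bound at characteristic points, deduced from (1) by blow-up (Proposition \ref{height}). It is what allows equality in the curvature condition.
\item Boundary gradient estimates in every step, and their converse (Propositions \ref{boundary} and \ref{necessity}).
\item Interior estimates of all orders, stable as $\e\to0$, which require only a H\"older bound with exponent close to one (Proposition \ref{interior}).
\end{enumerate}
Several tools are borrowed. Left translations are used to carry estimates inward as in \cite{CC1,CCM1}. The logarithmic and square root profiles of the barriers are classical \cite{JS}, \cite[Chapter 14]{GT}. The blow-up set in (2) is a half-relaxed limit in the sense of \cite{BP}, and we use it as area blow-up sets are used in \cite{W}.

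\subsection{Carnot group structure}
Let $G$ be a Carnot group of dimension $n$ and step $r$, with Lie algebra $V^1\oplus\dots\oplus V^r$ and $m=\dim V^1\ge2$. Fix an adapted basis of left invariant fields $X_1,\dots,X_n$, with $X_i\in V^{d(i)}$, and let $Y_1,\dots,Y_n$ be the corresponding right invariant fields. Exponential coordinates identify $G$ with $\R^n$. We write $x_H=(x_1,\dots,x_m)$ and $\delta_sx=(s^{d(i)}x_i)_i$. The norm $|x|$, the derivative $D$, the distance $\dist$, convexity and the spaces $C^k$, $C^\beta$, $\Lip$ are Euclidean. We set $\BB_s=\{|x|<s\}$.

For $0\le\e\le1$ let $X_i^\e=X_i$ if $i\le m$ and $X_i^\e=\e X_i$ if $i>m$. For $\e>0$ this frame is orthonormal for $\sigma_\e$. Put
$$\nabla_\e f=(X_i^\e f)_i,\qquad \nabla_\e^2f=\tfrac12\big(X_i^\e X_j^\e f+X_j^\e X_i^\e f\big)_{ij},\qquad \dv_\e F=\sum_iX_i^\e F_i .$$
When $\e=0$ only the indices $i,j\le m$ are kept. On bounded sets $|\nabla_1f|$, $|Df|$ and $\sum_i|Y_if|$ are comparable.

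For a symmetric matrix $S$ define $S^\#=(\tr S)I-S$. If $|\nu|=1$, then $S^\#(\nu,\nu)$ is the trace of $S$ on $\nu^\perp$. In particular $S\ge0$ implies $S^\#\ge0$. Also, if $S^\#\ge0$ and $S\neq0$, then $\tr S>0$.

\subsection{The total variation flow}
Let $\Om\subset G$ be bounded and open, $Q=\Om\times(0,\infty)$ and $\varphi\in C^2(\bar\Om)$. We study
\begin{equation}\label{ivp}
\p_tu_\e=h_\e[u_\e]:=\dv_\e\frac{\nabla_\e u_\e}{\sqrt{1+|\nabla_\e u_\e|^2}}\ \text{ in }Q,\qquad u_\e=\varphi\ \text{ on }\p_pQ,
\end{equation}
where $\p_pQ$ is the parabolic boundary. A \emph{solution} is smooth in $Q$ and continuous on $\bar Q$.

If $\p\Om$ is $C^2$, write $\Om=\{\rho>0\}$ with $\rho\in C^2(G)$ and $D\rho\ne0$ on $\p\Om$. The characteristic set is $\Sigma=\{x\in\p\Om:\nabla_0\rho(x)=0\}$. Set $B=-\nabla_0^2\rho$, so that $B(v,v)=-\frac{d^2}{ds^2}\rho(x\exp(sv))|_{s=0}$ for $v\in V^1$. On horizontal vectors tangent to $\p\Om$, this form depends on $\rho$ only through a positive factor. Our conditions are:
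\begin{itemize}
\item[(H1)] $B^\#(\nabla_0\rho,\nabla_0\rho)\ge0$ on $\p\Om\setminus\Sigma$, and $B^\#\ge0$ on $\Sigma$;
\item[(H2)] $B\neq0$ at every point of $\Sigma$.
\end{itemize}
Condition (H1) is horizontal mean convexity: $B$ has non-negative trace on every horizontal $(m-1)$-plane tangent to $\p\Om$. Condition (H2) excludes flat characteristic points.

\begin{thrm}[Global gradient bounds]\label{main}
Let $G$ be a Carnot group of any step and let $\Om\subset G$ be a bounded open set with $C^2$ boundary. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Om$ satisfies {\rm(H1)} and {\rm(H2)}.
\item[(ii)] For every $L>0$ there are $\e_0\in(0,1]$ and $C>0$, depending only on $G,\Om,L$, such that if $\|\varphi\|_{C^2(\bar\Om)}\le L$ and $0<\e\le\e_0$, then \eqref{ivp} has a solution and
\begin{equation}\label{grad}
\sup_Q|\nabla_1u_\e|\le C .
\end{equation}
\item[(iii)] For every $\varphi\in C^\infty(G)$ there is $u\in C^2(\Om)\cap\Lip(\bar\Om)$ with $h_0[u]=0$ in $\Om$ and $u=\varphi$ on $\p\Om$.
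\end{enumerate}
\end{thrm}

No curvature assumption is made for the metrics $\sigma_\e$, which is why (ii) concerns small $\e$. If $G$ is abelian, then $\Sigma=\emptyset$ and we recover the Jenkins--Serrin criterion. Every Carnot group contains arbitrarily small and arbitrarily large domains satisfying (i); see the Appendix.

\begin{thrm}[Long time existence]\label{long}
Assume {\rm(H1)} and {\rm(H2)}, and let $\varphi$ and $\e_0$ be as in Theorem \ref{main}(ii). For $0\le\e\le\e_0$ problem \eqref{ivp} has a unique solution. It satisfies \eqref{grad} and the following.
\begin{enumerate}
\item[(a)] For all $\Om'\Subset\Om$, $\tau>0$ and $k\in\mathbb N$, the norm $\|u_\e\|_{C^k(\Om'\times[\tau,\infty))}$ is bounded independently of $\e$.
\item[(b)] As $\e\to0$, $u_\e\to u_0$ locally uniformly on $\bar Q$ and in $C^\infty_{loc}(Q)$.
\item[(c)] As $t\to\infty$, $u_\e(\cdot,t)$ converges uniformly to a function $u_\e^\infty\in C^\infty(\Om)$. This is the only solution in $C^2(\Om)\cap C(\bar\Om)$ of $h_\e[u]=0$ with boundary value $\varphi$.
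\end{enumerate}
Moreover $\sup_\Om|u_\e(\cdot,t)-u_\e^\infty|\le Ce^{-ct}$, with $C,c>0$ independent of $\e$.
\end{thrm}

\begin{cor}\label{convexcor}
In step two, a bounded convex $C^2$ domain admits the bound \eqref{grad} for all $\varphi\in C^2(\bar\Om)$, uniformly in $0<\e\le1$, if and only if it satisfies {\rm(H2)}. The bound fails for some polynomial $\varphi$ on the Kor\'anyi ball $\{(x_1^2+x_2^2)^2+x_3^2<1\}$ of the Heisenberg group. In every group of step at least three, Theorem \ref{main}(ii) fails on some Euclidean ball.
\end{cor}

Thus \cite[Theorem 1.1]{CCM1} needs an additional hypothesis. In its proof the parameter $\nu$ of the barrier depends on $\e$, and the corollary shows that the resulting gradient bound cannot be made uniform. The next theorem shows that interior smoothness nevertheless holds in the whole class of domains considered there.

\begin{thrm}[Convex sets in step two]\label{convex}
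Let $G$ have step two, let $\Om$ be any bounded open convex set, and let $\varphi\in C^2(\bar\Om)$. For $0\le\e\le1$ problem \eqref{ivp} has a unique solution. It satisfies {\rm(a)--(c)} of Theorem \ref{long}, and
$$|u_\e(x,t)-u_\e(y,t)|\le C|x-y|\log\big(e+|x-y|^{-1}\big)$$
with $C$ independent of $\e$ and $t$.
\end{thrm}

We do not obtain an interior gradient bound in terms of the oscillation alone. Smoothness of minimal graphs with merely continuous boundary data is therefore not settled here.

\section{Stable tools in the Riemannian limit}

\subsection{Known estimates}
We quote four results. Let $d_*=\sum_id(i)$ be the homogeneous dimension.
\begin{itemize}
\item[(F1)] For compactly supported Lipschitz $f$, $\|f\|_{L^{d_*/(d_*-1)}}\le C\|\nabla_0f\|_{L^1}$ \cite{GN}.
\item[(F2)] There is $\alpha=\alpha(G)\in(0,1]$ such that $\|f\|_{H^\alpha}\le C(\|\nabla_0f\|_{L^2}+\|f\|_{L^2})$ for smooth $f$ supported in a fixed compact set \cite{H}.
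\item[(F3)] Let $0<\e\le1$ and let $a(x,t)$ be symmetric and measurable, with $\lambda I\le a\le I$. Bounded weak solutions of $\p_tv=\dv_\e(a\nabla_\e v)$ in a cylinder satisfy a H\"older estimate on each compact subcylinder. The estimate depends on $G$, $\lambda$, $\sup|v|$ and the cylinders, but not on $\e$ \cite{CCR}.
\item[(F4)] Let $\p\Om\in C^2$ and $\varphi\in C^2(\bar\Om)$. Let $\mathbf a(x,\zeta)$ be smooth, with $\p_\zeta\mathbf a$ bounded and uniformly positive definite and $|\mathbf a|+|\p_x\mathbf a|\le C(1+|\zeta|)$ on $\bar\Om\times\R^n$. Then $\p_tu=\dv\mathbf a(x,Du)$ has a solution with $u=\varphi$ on $\p_pQ$ and $Du$ continuous on $\bar Q$ \cite{L1}, \cite[Chapter XII]{L2}.
\end{itemize}
In \cite{CCR} the estimate (F3) is stated for the distance $d_\e$ of $\sigma_\e$. It implies a Euclidean one because locally $d_1\le d_\e\le C|x-y|^{1/r}$.

\subsection{Comparison and scaling}
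Set $A(p)=(1+|p|^2)I-p\otimes p$ and
$$\QQ_\e[w]=A(\nabla_\e w):\nabla_\e^2w=(1+|\nabla_\e w|^2)^{3/2}h_\e[w],\qquad \M_\e[f]=(\nabla_\e^2f)^\#(\nabla_\e f,\nabla_\e f).$$
We have $I\le A(p)\le(1+|p|^2)I$ and
\begin{equation}\label{algebra}
A(p):S=\tr S+S^\#(p,p),\qquad A(q+k\xi)(\xi,\xi)=A(q)(\xi,\xi).
\end{equation}
Let $k=\Phi'(f)$, $\xi=\nabla_\e f$ and $p=\nabla_\e\psi+k\xi$. The chain rule gives
\begin{align}
\QQ_\e[\psi+\Phi(f)]&=A(p):\nabla_\e^2\psi+k\,A(p):\nabla_\e^2f+\Phi''(f)\,A(p)(\xi,\xi),\label{chain}\\
\QQ_\e[\Phi(f)]&=k\tr\nabla_\e^2f+k^3\M_\e[f]+\Phi''(f)|\xi|^2.\label{chain0}
\end{align}

\begin{lemma}\label{comparison}
Let $0\le\e\le1$. If $u,w$ are $C^2$ and $u-w$ has a local maximum at $x$, then $h_\e[u](x)\le h_\e[w](x)$. If $u,w$ are continuous on a closed bounded cylinder and satisfy $\p_tu\le h_\e[u]$ and $\p_tw\ge h_\e[w]$ classically inside, then $u-w$ attains its maximum on the parabolic boundary.
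\end{lemma}
\begin{proof}
Restricting to the curves $x\exp(sv)$ gives $\nabla_\e u=\nabla_\e w$ and $\nabla_\e^2u\le\nabla_\e^2w$ at $x$. This proves the first claim. It follows that for $\delta>0$ the function $u-w-\delta t$ has no maximum off the parabolic boundary. Let $\delta\to0$.
\end{proof}

For $x_0\in G$ and $0<R\le1$ set $\mathcal B_R(x_0)=x_0\delta_R(\BB_1)$. Given $u$, let $U(y)=R^{-1}u(x_0\delta_Ry)$. Then
\begin{equation}\label{scaling}
\tilde h[U](y)=R\,h_\e[u](x_0\delta_Ry),
\end{equation}
where $\tilde h$ is defined like $h_\e$, with the frame $\tilde X_i=X_i$ for $i\le m$ and $\tilde X_i=c_iX_i$, $c_i=\e R^{1-d(i)}$, for $i>m$. If $\e\le R^r$, then $c_i\le R$. Formula \eqref{chain0} and Lemma \ref{comparison} hold for such frames as well.

\subsection{A density estimate}
The following is De Giorgi's lemma.

\begin{lemma}\label{degiorgi}
There is $\mu=\mu(G)>0$ with the following property. Let $0\le c_i\le1$, let $O$ be a bounded open set, and let $U\in C^2(O)\cap C(\bar O)$ satisfy $\tilde h[U]\ge-1$. If $U<s$ on $\p O\cap\bar\BB_2$ and $|\{U>s\}\cap O\cap\BB_2|\le\mu$, then $U\le s+1$ in $O\cap\BB_1$.
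\end{lemma}
\begin{proof}
Let $s_k=s+1-2^{-k}$, $\varrho_k=1+2^{-k}$ and $E_k=\{U>s_k\}\cap O\cap\BB_{\varrho_k}$. Set $f=\min\{(U-s_k)_+,2^{-k-1}\}$. Take a cutoff $\eta\in C_c^\infty(\BB_{\varrho_k})$ equal to $1$ on $\BB_{\varrho_{k+1}}$, with $|\nabla_1\eta|\le C2^k$. Then $\eta f$ is Lipschitz with compact support in $O$. Testing the inequality with it gives
$$\int\eta\,\frac{\tilde\nabla U\cdot\tilde\nabla f}{\sqrt{1+|\tilde\nabla U|^2}}\le\int f(|\tilde\nabla\eta|+\eta)\le C|E_k| .$$
Since $|p|^2/\sqrt{1+|p|^2}\ge|p|-1$, we get $\int|\nabla_0(\eta f)|\le C|E_k|$. By (F1), $|E_{k+1}|^{1-1/d_*}\le C2^k|E_k|$. Hence $|E_k|\to0$ if $|E_0|$ is small enough.
\end{proof}

\section{Gradient estimates}

In Subsections \ref{sint} and \ref{sbdry}, $u$ solves \eqref{ivp} on a time interval $(0,T]$ and $\|\varphi\|_{C^2(\bar\Om)}\le L$. No constant depends on $T$.

\subsection{Interior gradient estimates}\label{sint}

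\begin{lemma}\label{translation}
Let $\Om$ be $C^2$ or convex, and let $0\le\e\le1$. Then $|u|\le L$ and $|\p_tu|\le\Lambda=\Lambda(G,\Om,L)$. Suppose also that $|u(x,t)-\varphi(x)|\le C_0\,\omega(\dist(x,\p\Om))$, where $\omega$ is concave and increasing and $\omega(s)\ge s$. Then $|u(x,t)-u(y,t)|\le C\omega(|x-y|)$, with $C=C(G,\Om,L,C_0)$.
\end{lemma}
\begin{proof}
Comparison with constants gives $|u|\le L$. Choose $\Lambda\ge\sup|h_\e[\varphi]|$. Comparison with $\varphi\pm\Lambda t$ gives $|u(\cdot,s)-\varphi|\le\Lambda s$. Comparing $u(\cdot,t+s)$ with $u(\cdot,t)\pm\Lambda s$ then gives $|\p_tu|\le\Lambda$.

Given $x,y\in\Om$, let $a=yx^{-1}$, so that $|az-z|\le C|x-y|$ for $z\in\bar\Om$. Both $u(z,t)$ and $u(az,t)$ solve the equation for $z\in\Om\cap a^{-1}\Om$. On the parabolic boundary of this cylinder, either $t=0$ or one of $z,az$ lies on $\p\Om$. The two solutions therefore differ there by at most $C\omega(|x-y|)$. Apply Lemma \ref{comparison} and take $z=x$.
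\end{proof}

\subsection{A half-space theorem}
Let $\lambda$ be a linear form on $V^2$ and let $B$ be a symmetric $m\times m$ matrix. Denote by $y^{(2)}$ the $V^2$ component of $y$, and set
\begin{equation}\label{P}
P(y)=\lambda(y^{(2)})-\tfrac12B(y_H,y_H).
\end{equation}
The Baker--Campbell--Hausdorff formula gives
$$\nabla_0P=(J-B)y_H,\qquad\nabla_0^2P=-B,\qquad\text{where }\langle Jw,v\rangle=\tfrac12\lambda([w,v]).$$
The matrix $J$ is skew-symmetric. Since $V^2=[V^1,V^1]$, it vanishes only if $\lambda=0$.

We say that a closed set $F\subset G$ has the \emph{barrier property} if $\M_0[\phi](z)\ge0$ whenever $\phi$ is smooth, $\phi|_F$ has a local minimum at $z\in F$, and $\nabla_0\phi(z)\ne0$. This property is preserved by dilations.

\begin{prop}\label{halfspace}
Assume $B^\#\ge0$ and $B\ne0$. If $F\subset\{P\ge0\}$ is closed and has the barrier property, then $F\subset\{y:\langle y_H,e\rangle=0\}$ for some unit vector $e\in\R^m$.
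\end{prop}
\begin{proof}
Suppose instead that $\{y_H:y\in F\}$ spans $\R^m$. Let $\mathcal S$ be the set of matrices $S\ge0$ such that $P\ge\frac12S(y_H,y_H)$ on $F$. It contains $0$, and it is compact by the spanning assumption. Choose $S\in\mathcal S$ of maximal trace and replace $B$ by $B+S$. The hypotheses are preserved, and now $\mathcal S=\{0\}$.

Let $T=(B^\#)^{1/2}$, $M=T(J-B)$ and $\zeta(y)=T\nabla_0P(y)=My_H$. We claim that for some $\tau>0$
\begin{equation}\label{improve}
P\ge\tau|\zeta|^2\quad\text{on }F.
\end{equation}
Fix $\eta\in C_c^\infty(\BB_2)$ with $\eta=1$ on $\BB_1$, and set $\phi=P-\tau\eta^2|\zeta|^2$. Suppose $\inf_F\phi<0$. Then the infimum is attained at a point $z\in\BB_2$ with $\zeta(z)\ne0$. For a unit vector $v\in\R^m$ and $X_v=\sum v_iX_i$,
$$X_v^2(\eta^2|\zeta|^2)=2\eta^2|Mv|^2+8\eta X_v\eta\,\langle\zeta,Mv\rangle+|\zeta|^2X_v^2(\eta^2)\ge-C|\zeta|^2,$$
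by Young's inequality. Also $|\nabla_0(\eta^2|\zeta|^2)|\le C|\zeta|$. Here and below $C$ depends only on $G$, $P$ and $\eta$. Put $N=\nabla_0\phi(z)$. For small $\tau$ we obtain at $z$
$$\nabla_0^2\phi\le-B+C\tau|\zeta|^2I,\qquad |TN|\ge\tfrac12|\zeta|,\qquad|N|\le C.$$
Hence $N\ne0$, and
$$\M_0[\phi](z)\le-|TN|^2+C\tau|\zeta|^2\le(C\tau-\tfrac14)|\zeta|^2<0$$
if $\tau$ is small. This contradicts the barrier property. So \eqref{improve} holds on $F\cap\BB_1$, with $\tau$ independent of $F$. Both sides are homogeneous of degree two, so applying this to the dilates of $F$ proves the claim.

By \eqref{improve}, $2\tau M^TM\in\mathcal S$. Thus $M=0$, and so $B^\#J=B^\#B$. Choose an orthonormal basis in which $B$ is diagonal, with entries $b_i$. Since $J_{ii}=0$, the diagonal of this identity reads $(\tr B-b_i)b_i=0$. As $\tr B>0$, exactly one $b_i$ is non-zero, say $b_1>0$. Then $B^\#J=B^\#B=0$, so all rows of $J$ except the first vanish. By skew-symmetry $J=0$. Therefore $P=-\frac12b_1y_1^2$ and $F\subset\{y_1=0\}$, a contradiction.
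\end{proof}

\subsection{Height estimates at characteristic points}
From here to the end of the section, $\p\Om$ is $C^2$.

\begin{prop}\label{height}
Let $x_0\in\Sigma$ satisfy $B^\#(x_0)\ge0$ and $B(x_0)\ne0$, and let $\Lambda>0$. There is $K\ge1$ with the following property. Let $0<R\le1/K$ and $0\le\e\le R^r$, and let $v\in C^2(\Om)\cap C(\bar\Om)$ satisfy
$$h_\e[v]\ge-\Lambda\ \text{ in }\Om,\qquad v(x)\le\Lambda|x-x_0|\ \text{ on }\p\Om .$$
Then $v\le KR$ in $\Om\cap\mathcal B_R(x_0)$.
\end{prop}
\begin{proof}
Suppose the conclusion fails for each $K=j$, with data $R_j,\e_j,v_j$. Set
$$U_j(y)=R_j^{-1}v_j(x_0\delta_{R_j}y),\qquad\rho_j(y)=R_j^{-2}\rho(x_0\delta_{R_j}y),\qquad\Om_j=\{\rho_j>0\}.$$
By Taylor's formula, $\rho_j$ converges locally uniformly to a polynomial $P$ of the form \eqref{P}, with $B=B(x_0)$. By \eqref{scaling}, $\tilde h_j[U_j]\ge-\Lambda R_j$, where the coefficients $c_i$ of $\tilde h_j$ are at most $R_j$. On $\p\Om_j\cap\bar\BB_s$ we have $U_j\le C_s$, with $C_s$ independent of $j$. Finally $\sup_{\Om_j\cap\BB_1}U_j>j$. Define
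$$F_k=\overline{\bigcup_{j\ge k}\{y\in\bar\Om_j:U_j(y)>k\}},\qquad F=\bigcap_kF_k .$$
Thus $z\in F$ exactly when, along a subsequence, there are points $y_j\to z$ with $U_j(y_j)\to+\infty$. In particular $F\subset\{P\ge0\}$.

We show that $F$ has the barrier property. Let $\phi$ and $z$ be as in the definition. After adding a constant and $|y-z|^4$ to $\phi$, we may choose a closed ball $\bar O$ centered at $z$ such that
$$\phi(z)=0,\qquad\phi>0\ \text{ on }F\cap\bar O\setminus\{z\},\qquad|\phi|\le1\ \text{ on }\bar O.$$
Take a subsequence and points $y_j$ as above, and set $a_j=U_j(y_j)^{1/2}$ and $f_j=\arctan(U_j/a_j)$. Let $z_j$ maximize $f_j-\phi$ on $\bar O\cap\bar\Om_j$, and let $m_j$ be the maximum. Evaluating at $y_j$ gives $\liminf m_j\ge\pi/2$. Hence
$$\limsup\phi(z_j)\le0,\qquad\liminf f_j(z_j)\ge\pi/2-1>0.$$
The second inequality gives $U_j(z_j)\to\infty$. So every limit point of $z_j$ lies in $F$, and the first inequality forces $z_j\to z$. Moreover $z_j\in\Om_j$ for large $j$, because the boundary values are bounded above.

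Near $z_j$ we have $U_j\le\Phi_j(\phi)$, with equality at $z_j$, where $\Phi_j(s)=a_j\tan(s+m_j)$. At that point $k_j=\Phi_j'\ge a_j\to\infty$ and $|\Phi_j''|\le k_j^2$. By Lemma \ref{comparison} and \eqref{chain0},
$$-\Lambda R_j\le\tilde h_j[\Phi_j(\phi)](z_j)\longrightarrow\frac{\M_0[\phi](z)}{|\nabla_0\phi(z)|^3}.$$
This is the barrier property.

Proposition \ref{halfspace} now gives $|F|=0$. So we can fix $k>C_2$ with $|F_k\cap\bar\BB_2|\le\mu$. For large $j$, Lemma \ref{degiorgi} yields $U_j\le k+1$ in $\Om_j\cap\BB_1$. This is a contradiction.
\end{proof}

\subsection{Barrier functions and boundary gradient estimates}\label{sbdry}
Given $\nu,k_0,H>0$, let $\delta=1/(2\nu k_0)$ and $\Phi(s)=\nu^{-1}\log(1+\kappa s)$. For $\kappa\ge1/\delta$ large enough,
\begin{equation}\label{profile}
\Phi''=-\nu(\Phi')^2,\qquad k_0\le\Phi'\le\kappa/\nu\ \text{ on }[0,\delta],\qquad\Phi(\delta)\ge H .
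\end{equation}
Fix also a smooth $\chi\ge0$ with $\chi=0$ on $\BB_{1/2}$ and $\chi=1$ outside $\BB_1$.

\begin{prop}\label{boundary}
Assume {\rm(H1)} and {\rm(H2)}. There are $\e_0,C>0$, depending only on $G,\Om,L$, such that for $0\le\e\le\e_0$
$$|u(x,t)-\varphi(x)|\le C\dist(x,\p\Om).$$
\end{prop}
\begin{proof}
We may replace $u$ by $-u$, we know that $|u-\varphi|\le2L$, and $\p\Om$ is compact. So it suffices to bound $u-\varphi$ from above near each $x_0\in\p\Om$, for $\e$ below a threshold depending on $x_0$.

\emph{Case 1: $x_0\in\Sigma$.} Since $h_\e[u]=\p_tu$ is bounded, Proposition \ref{height} applies to $u(\cdot,t)-\varphi(x_0)$ for every $t$. It gives a constant $H$ such that, for all small $R$ and all $\e\le R^r$,
\begin{equation}\label{HR}
u-\varphi\le HR\quad\text{in }\Om\cap\mathcal B_R(x_0).
\end{equation}
On $O=\mathcal B_R(x_0)\cap\{0<\rho<\delta R^2\}$ consider
$$w=\psi+R\,\Phi(\rho/R^2),\qquad\psi=\varphi+HR\,\chi\big(\delta_{1/R}(x_0^{-1}x)\big).$$
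Set $\xi=R^{-1}\nabla_\e\rho$, $k=\Phi'(\rho/R^2)$ and $p=\nabla_\e\psi+k\xi$. Because $\nabla_0\rho(x_0)=0$ and $\e\le R^r$, the quantities $|\xi|$, $|\nabla_\e\psi|$ and $R|\nabla_\e^2\psi|$ are bounded on $\mathcal B_R(x_0)\cap\Om$, independently of $R$. By \eqref{chain} and \eqref{profile},
$$R\,\QQ_\e[w]\le C_1(1+k^2|\xi|^2)+k\,A(p):\nabla_\e^2\rho-\nu k^2|\xi|^2,$$
with $C_1$ independent of $R$ and $\Phi$. Let $b=\tr B(x_0)>0$. Fix $\Phi$ by choosing $\nu=C_1$ and $k_0=2(C_1+1)/b$, with $H$ as in \eqref{HR}.

Now $|p|$ is bounded independently of $R$. As $R\to0$, $\nabla_\e^2\rho$ tends to $-B(x_0)\oplus0$ uniformly on $\mathcal B_R(x_0)$. If $p_H$ denotes the first $m$ components of $p$, then
$$A(p):(B(x_0)\oplus0)\ge b+B^\#(x_0)(p_H,p_H)\ge b .$$
We can therefore fix $R$ so small that $A(p):\nabla_\e^2\rho\le-b/2$ in $O$ for all $\e\le R^r$. Then $R\,\QQ_\e[w]\le C_1-k_0b/2<0$.

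We have $w\ge\varphi$ on $\bar O$, and $w\ge\varphi+HR$ on $\p O\cap\Om$. By \eqref{HR} and Lemma \ref{comparison}, $u\le w$ in $O$. Near $x_0$ this gives $u-\varphi\le\kappa\rho/(\nu R)$.

\emph{Case 2: $x_0\notin\Sigma$.} Choose a right invariant field $Y$ with $Y\rho(x_0)>0$. Near $x_0$ define a $C^2$ function $f$ by $f(\exp(sY)z)=s$ for $z\in\p\Om$. It is a local defining function of $\Om$, and its level sets are left translates of $\p\Om$. By (H1), on a small closed ball $\{|x-x_0|\le a\}$ we have
$$\M_0[f]\le0,\qquad|\nabla_0f|\ge c_0>0 .$$
Hence $\M_\e[f]\le C\e$ there. On $O=\{|x-x_0|<a,\ 0<f<\delta\}$ take
$$w=\varphi+2L\,\chi((x-x_0)/a)+\Phi(f),$$
with $k_0=1$ and $H=2L$. By \eqref{algebra} and \eqref{chain},
$$\QQ_\e[w]\le(C_2+C_2\e k-\nu c_0^2)k^2,$$
with $C_2$ independent of $\Phi$. This is negative if $\nu=3C_2/c_0^2$ and $\e\le\nu/\kappa$. As before $u\le w$ in $O$, so $u-\varphi\le\kappa f/\nu$ near $x_0$.
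\end{proof}

Proposition \ref{boundary} and Lemma \ref{translation}, with $\omega(s)=s$, give \eqref{grad} as an a priori estimate.

\begin{rmrk}
The proof uses only comparison, translation invariance, stationary barriers and a bound on $h_\e[u]$. The same a priori estimate therefore holds for the graphical mean curvature flow $\p_tu=\sqrt{1+|\nabla_\e u|^2}\,h_\e[u]$.
\end{rmrk}

\subsection{Necessity of the boundary conditions}
Since $\nabla_0^2|y|^2=2I$ at the origin, there is $\varrho_0=\varrho_0(G)>0$ such that
\begin{equation}\label{hconvex}
\nabla_0^2|y|^2>0\quad\text{on }\bar\BB_{\varrho_0}.
\end{equation}
Given $x_0\in\p\Om$, let $g(x)=|\delta_s(x_0^{-1}x)|^2$ with $s>0$ small. This polynomial satisfies
$$\nabla_0^2g>0,\qquad c|x-x_0|^2\le g\le C|x-x_0|^2\qquad\text{on }\bar\Om .$$

\begin{prop}\label{necessity}
If {\rm(H1)} or {\rm(H2)} fails, there is a polynomial $\varphi$ for which $h_0[u]=0$ has no solution in $C^2(\Om)\cap\Lip(\bar\Om)$ with boundary value $\varphi$. If {\rm(H1)} fails at a non-characteristic point, $\Lip(\bar\Om)$ can be replaced by $C(\bar\Om)$.
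\end{prop}
\begin{proof}
\emph{Case 1: failure at $x_0\notin\Sigma$.} Then $\M_0[\rho]\ge c_0>0$ on a small closed ball $\bar O$ centered at $x_0$. For $\delta>0$ let $w=-a\sqrt{\rho-\delta}$ on $\bar O\cap\{\rho\ge\delta\}$. With $k=-a/(2\sqrt{\rho-\delta})$, formula \eqref{chain0} gives
$$\QQ_0[w]=k\tr\nabla_0^2\rho-|k|^3\big(\M_0[\rho]-2a^{-2}|\nabla_0\rho|^2\big).$$
Fix $a$ so large that this is negative for all small $\delta$. Let $\varphi=-\Lambda g$, with $\Lambda$ so large that $\varphi\le-1-a\sqrt\rho$ on $\p O\cap\bar\Om$.

Suppose $u\in C^2(\Om)\cap C(\bar\Om)$ is a solution. Since $h_0[\varphi]<0$, Lemma \ref{comparison} gives $u\le\varphi$. The maximum of $u-w$ over $\bar O\cap\{\rho\ge\delta\}$ is not attained in the interior. Nor is it attained on $O\cap\{\rho=\delta\}$, where $-w$ has infinite inward slope. So it is attained on $\p O$, and is at most $-1$. Letting $\delta\to0$ gives $u\le-1$ in $O\cap\Om$. This contradicts $u(x_0)=0$.

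\emph{Case 2: failure at $x_0\in\Sigma$.} By \eqref{algebra} there is $q\in\R^m$ with $A(q):B(x_0)\le0$. Let
$$\varphi=\langle q,x_H\rangle-2g,\qquad\psi=\langle q,x_H\rangle-g,$$
and suppose $u$ is a Lipschitz solution. For small $c>0$ we have $\nabla_0^2(\varphi-c\rho)<0$ on $\bar\Om$, so $u\le\varphi-c\rho$. The Lipschitz bound gives $u\ge\varphi-K\rho$ for some $K$. Thus $V=\psi-u$ satisfies
\begin{equation}\label{V}
g+c\rho\le V\le g+K\rho .
\end{equation}
For $\gamma\in(0,1)$ and $\delta>0$ let $\Phi(s)=s\,\theta(s/\delta)$, where $\theta(t)=(t+1/t)^{-\gamma}$. Since $t\theta'/\theta=-\gamma\tanh(\log t)$, we have
$$0<\theta<1,\qquad0<\Phi'<2,\qquad s|\Phi''(s)|\le3\gamma .$$
By \eqref{V}, the ratio $V/\Phi(\rho)$ tends to infinity at $\p\Om$. So it attains its minimum $\lambda>0$ at some $x_\delta\in\Om$. Evaluating the ratio on the inner normal at $x_0$, at the point where $\rho=\delta$, gives $\lambda\le2(K+1)$ for small $\delta$. Hence at $x_\delta$
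$$g+c\rho\le2(K+1)\,\rho\,\theta(\rho/\delta).$$
This bounds $\theta(\rho/\delta)$ from below, so $\rho(x_\delta)\le C_\gamma\delta$. It also gives $|x_\delta-x_0|^2\le C\rho(x_\delta)$. Therefore $x_\delta\to x_0$ as $\delta\to0$, and $|\nabla_0\rho|^2\le C\rho$ at $x_\delta$, with $C$ independent of $\gamma$ and $\delta$.

The function $w=\psi-\lambda\Phi(\rho)$ touches $u$ from above at $x_\delta$, and $p=\nabla_0w(x_\delta)\to q$. By Lemma \ref{comparison} and \eqref{chain}, at $x_\delta$,
$$0\le\QQ_0[w]\le-A(p):\nabla_0^2g+\lambda\Phi'\,A(p):B+C\gamma .$$
Letting $\delta\to0$ gives $A(q):\nabla_0^2g(x_0)\le C\gamma$. This is false for small $\gamma$.
\end{proof}

\section{Regularity in the $C^k$ spaces and long time existence}

\begin{lemma}\label{existence}
Let $\p\Om\in C^2$ and $\e>0$. Suppose there is $K\ge\sup|\nabla_1\varphi|$ such that every solution of \eqref{ivp} on an interval $(0,T]$ satisfies $|\nabla_1u|\le K$. Then \eqref{ivp} has a solution in $Q$.
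\end{lemma}
\begin{proof}
Let $\vartheta$ be smooth and convex, with $\vartheta=0$ on $[0,K+1]$ and $\vartheta''=1$ near infinity. Put $\mathcal F(p)=\sqrt{1+|p|^2}+\vartheta(|p|)$. The fields $X_i$ are divergence free, so (F4) applies to $\p_tu=\dv_\e\mathcal F'(\nabla_\e u)$. Its solution solves \eqref{ivp} up to the first time at which $\max|\nabla_1u|=K+1$. By hypothesis there is no such time.
\end{proof}

\begin{prop}\label{interior}
There is $\beta=\beta(G)\in(0,1)$ with the following property. Let $0<\e\le1$ and let $u$ be a smooth solution of $\p_tu=h_\e[u]$ in $Q$, with $\|u(\cdot,t)\|_{C^\beta(\Om)}\le M$ for all $t$. Then for $\Om'\Subset\Om$, $\tau>0$ and $k\in\mathbb N$,
$$\|u\|_{C^k(\Om'\times[\tau,\infty))}\le C(G,\Om,\Om',\tau,k,M).$$
\end{prop}
\begin{proof}
Fix $(z,t_0)\in\Om'\times[\tau,\infty)$. Let $O_s=z+\BB_s$ and $Q_s=O_s\times(t_0-s,t_0]$. We take $\varrho$ small, $\varrho\le s<s'\le2\varrho$ and $\theta=s'-s$. We use the following iteration lemma \cite[Chapter V, Lemma 3.1]{Gi}. If $\phi\ge0$ is bounded and $\phi(s)\le\frac12\phi(s')+C\theta^{-\gamma}$ for all such $s,s'$, then $\phi(3\varrho/2)\le C'(C,\gamma,\varrho)$.

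Write $p=\nabla_\e u$ and $\mathbf b(p)=p/\sqrt{1+|p|^2}$. Right invariant fields commute with left invariant ones, so $v=Y_iu$ solves
\begin{equation}\label{linear}
\p_tv=\dv_\e(\mathbf b'(p)\nabla_\e v).
\end{equation}

\emph{Step 1: the gradient.} Let $K(s)=1+\max_i\sup_{Q_s}|Y_iu|$ and $K=K(s')$. On $Q_{s'}$ we have $\lambda I\le\mathbf b'(p)\le I$ with $\lambda=cK^{-3}$. Let $f=(\pm v-a)_+$ with $a\ge0$. Let $\eta$ be a cutoff vanishing near the parabolic boundary of $Q_{s'}$. Testing \eqref{linear} with $\pm\eta^2f^{q-1}$, $q\ge2$, gives
\begin{equation}\label{cacc}
\sup_t\int\eta^2f^q+\lambda\iint|\nabla_0(\eta f^{q/2})|^2\le C\iint(|\nabla_1\eta|^2+|\p_t\eta|)f^q,
\end{equation}
with $C$ independent of $q$. Also, (F1) implies
$$\iint|w|^{2+4/d_*}\le C\Big(\sup_t\int w^2\Big)^{2/d_*}\iint|\nabla_0w|^2$$
for $w$ compactly supported in space. In Moser's iteration based on these two inequalities, $\lambda$ and $\theta$ enter each step through fixed powers. Hence, for some $\gamma_0=\gamma_0(G)$,
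\begin{equation}\label{moser}
\sup_{Q_s}f\le C(K/\theta)^{\gamma_0}\|f\|_{L^2(Q_{s+\theta/4})}.
\end{equation}
Next take $\eta=1$ on $Q_{s+\theta/2}$. Then \eqref{cacc}, with $q=2$ and $a=0$, and (F2) give $\|\eta v\|_{L^2_tH^\alpha_x}\le CK^{5/2}/\theta$. For $0<\ell\le c\theta$ set
$$v_\ell(x,t)=\frac{u(\exp(\ell Y_i)x,t)-u(x,t)}\ell=\frac1\ell\int_0^\ell v(\exp(\sigma Y_i)x,t)\,d\sigma .$$
The first expression gives $|v_\ell|\le a:=C\ell^{\beta-1}$. The second, by interpolation between $L^2$ and $H^1$, gives
$$\|v-v_\ell\|_{L^2(Q_{s+\theta/4})}\le C\ell^\alpha K^{5/2}/\theta .$$
With this choice of $a$ we have $f\le|v-v_\ell|$. So \eqref{moser} yields
$$K(s)\le C\ell^{\beta-1}+C\ell^\alpha(K/\theta)^\gamma,\qquad\gamma=\gamma_0+\tfrac52 .$$
Choose $\beta=1-\alpha/(2\gamma)$ and $\ell=c(\theta/K)^{\gamma/\alpha}$. Then
$$K(s)\le C(K/\theta)^{1/2}\le\tfrac12K(s')+C/\theta,$$
and the iteration lemma bounds $\nabla_1u$ near $(z,t_0)$.

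\emph{Step 2: higher derivatives.} By Step 1, \eqref{linear} and (F3), the functions $Y_iu$ have an interior modulus of continuity independent of $\e$ and $t_0$. The same is then true of $p$. Given $\omega\in(0,1)$, reduce $\varrho$ so that $p$ oscillates by at most $\omega$ on $Q_{2\varrho}$. Fix $k$, let $Z$ range over products of at most $k$ fields $Y_i$, and set
$$N(s)=\sum_Z\big(\|Zu\|_{L^2(Q_s)}+\|Zp\|_{L^2(Q_s)}\big).$$
For $Z$ of positive order we have $Zp=\nabla_\e Zu$ and
$$\p_tZu=\dv_\e(\mathbf b'(p)\nabla_\e Zu+\mathcal R_Z).$$
Here $\mathcal R_Z$ is a sum of terms $\mathbf b^{(l)}(p)[Z_1p,\dots,Z_lp]$ with $l\ge2$, where the $Z_j$ have positive orders adding up to at most $k$. On each time slice, the Gagliardo--Nirenberg inequality \cite{N} gives, for $1\le j\le i\le k$,
$$\|D^jp\|_{L^{2i/j}(O_{s'})}\le C_*\,\omega^{1-j/i}\|D^ip\|_{L^2(O_{s'})}^{j/i}+C .$$
Constants marked with a star are independent of $\varrho$ and $\omega$; here this follows by scaling. Since $l\ge2$, H\"older's inequality gives $\|\mathcal R_Z\|_{L^2(Q_{s'})}\le C_*\omega N(s')+C$. The energy inequality for $Zu$ then reads
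\begin{equation}\label{energy}
N(s)+\sup_{t_0-s<t\le t_0}\|u(\cdot,t)\|_{H^k(O_s)}\le C_*\omega N(s')+C+\frac C\theta\|\eta u\|_{L^2_tH^k_x}.
\end{equation}
Here $\eta\in C_c^\infty(O_{s'})$ equals $1$ on $O_{s+\theta/2}$, and the last norm is taken over $(t_0-s',t_0)$. Applying (F2) to each $Z(\eta u)$ gives $\|\eta u\|_{L^2_tH^{k+\alpha}_x}\le C\theta^{-k-1}N(s')$. Since $u$ is bounded, interpolation gives for every $\delta\in(0,1)$
$$\|\eta u\|_{L^2_tH^k_x}\le C\delta\,\theta^{-k-1}N(s')+C\delta^{-k/\alpha}.$$
Fix $\omega$ with $C_*\omega\le\frac14$, and take $\delta=c\theta^{k+2}$. Then $N(s)\le\frac12N(s')+C\theta^{-\gamma'}$ for some $\gamma'$. So $N(3\varrho/2)\le C$, and \eqref{energy} bounds $\|u(\cdot,t_0)\|_{H^k(O_\varrho)}$. As $k$ is arbitrary, all space derivatives are bounded. The equation then bounds the time derivatives.
\end{proof}

\begin{prop}\label{limits}
Let $\Om$ be $C^2$ or convex. Suppose \eqref{ivp} has solutions $u_\e$ for $0<\e\le\e_0$, with $\|u_\e(\cdot,t)\|_{C^\beta(\bar\Om)}$ bounded uniformly in $\e$ and $t$. Then it has a solution for $\e=0$, and {\rm(a)--(c)} of Theorem \ref{long} hold. If the $u_\e$ satisfy \eqref{grad}, so do $u_0$ and $u_\e^\infty$, and the convergence in {\rm(c)} is exponential, uniformly in $\e$.
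\end{prop}
\begin{proof}
By Lemma \ref{translation} the $u_\e$ are equicontinuous on $\bar Q$. By Proposition \ref{interior}, every sequence $\e_j\to0$ has a subsequence along which $u_{\e_j}$ converges, in the sense of (b), to a solution with $\e=0$. Solutions are unique by Lemma \ref{comparison}. This proves (a) and (b).

Now let $0\le\e\le\e_0$ and $u=u_\e$. For $s,\delta>0$ put
$$w=\big(\pm(u(\cdot,t+s)-u(\cdot,t))-\delta\big)_+ .$$
Its support lies in a compact subset of $\Om$ that depends only on $\delta$. On this set $\nabla_\e u$ is bounded for $t\ge1$. Subtracting the two equations and testing with $w$ gives
$$\frac d{dt}\int w^2\le-c_\delta\int|X_1w|^2\le-c_\delta'\int w^2,$$
where the last step follows from $\int w^2=-2\int x_1wX_1w$. Thus $\|w\|_{L^2}\le Ce^{-c'_\delta(t-1)/2}$ for $t\ge1$, uniformly in $s$. Hence $u(\cdot,t)$ is Cauchy in $L^2$, and by equicontinuity it converges uniformly. By (a) the limit is smooth and stationary. The same test function, applied to two stationary solutions, proves uniqueness.

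Finally, \eqref{grad} passes to both limits. Under \eqref{grad} the constant $c_\delta'$ is independent of $\delta$ and $\e$, so the convergence in $L^2$ is exponential. It remains to use $\|f\|_\infty\le C\|f\|_{L^2}^{2/(n+2)}$, valid for uniformly Lipschitz $f$ vanishing on $\p\Om$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{long}]
Proposition \ref{boundary} and Lemmas \ref{translation} and \ref{existence} show that (i) implies (ii). If (ii) holds, Proposition \ref{limits} gives the conclusions of Theorem \ref{long}, and $u_0^\infty$ is the solution required in (iii). Proposition \ref{necessity} shows that (iii) implies (i).
\end{proof}

\section{Convex sets in groups of step two}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $u$ solve \eqref{ivp} on $(0,T]$, with $0<\e\le1$ and $\|\varphi\|_{C^2}\le L$. Constants below depend only on $G$, $L$ and a ball containing $\Om$. Fix $x_0\in\p\Om$ and an affine function $\Pi$ with $\Pi(x_0)=0$, $|D\Pi|=1$ and $\Pi>0$ in $\Om$. Write $D\Pi=(a,b)\in\R^m\times\R^{n-m}$. In step two the curves $x\exp(sv)$ are straight lines. Hence
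$$\nabla_\e^2\Pi=0,\qquad\xi:=\nabla_\e\Pi=(a+Jx_H,\ \e b),$$
where $J$ is skew-symmetric and its Hilbert--Schmidt norm $|J|$ is comparable to $|b|$. Let $\zeta=|a+Jx_H|^2$. On $\Om$ we have
$$\zeta+|J|^2\ge c_1>0,\qquad|\xi|\ge c\e,\qquad|\nabla_\e\zeta|^2\le C\zeta,\qquad\nabla_\e^2\zeta=2J^TJ\oplus0 .$$

\emph{A bound depending on $\e$.} With $\Phi$ as in \eqref{profile},
$$\QQ_\e[\varphi+\Phi(\Pi)]\le C(1+k^2|\xi|^2)-\nu k^2|\xi|^2 .$$
This is non-positive if $\nu=2C$ and $k_0=1/(c\e)$. Take $H=2L$ and compare on $\Om\cap\{\Pi<\delta\}$. Choosing $x_0$ nearest to $x$, we find
\begin{equation}\label{epsbound}
|u-\varphi|\le C_\e\dist(x,\p\Om),
\end{equation}
where $C_\e$ stays bounded as long as $\e$ stays away from $0$.

\emph{A uniform bound.} Fix a smooth $\theta\ge0$ with $\theta(t)=2-t$ on $[0,1]$ and $\theta=0$ on $[3,\infty)$. Put $\Gamma=\Pi\,\theta(\zeta/\Pi)$, so that $0\le\Gamma\le C\Pi$. As a function of $(\Pi,\zeta)$, $\Gamma$ has bounded first derivatives and second derivatives $O(1/\Pi)$, and it vanishes for $\zeta\ge3\Pi$. On $\Om\cap\{\Pi<\delta\}$ consider
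$$w=\varphi+\mu\Gamma+\Phi(\Pi),$$
where $\mu\ge1$, $\delta\le\min\{\mu^{-2},c_1/2\}$, and $\Phi$ is now a concave function with $k=\Phi'\ge\mu$. Then $p=\nabla_\e w=q+k'\xi$, with $|q|\le C$ and $|k'|\le Ck$, for $C$ independent of $\mu$. By \eqref{algebra}, $|\xi|^2\le A(p)(\xi,\xi)\le C|\xi|^2$. Therefore
$$\QQ_\e[w]\le C_3(1+k^2|\xi|^2)+\mu\,A(p):\nabla_\e^2\Gamma+\Phi''|\xi|^2 .$$
Where $\zeta<\Pi$ we have $\Gamma=2\Pi-\zeta$, so $A(p):\nabla_\e^2\Gamma\le-2|J|^2\le-c_1$. Fix $\mu\ge C_3/c_1$. Where $\zeta\ge\Pi$ we have $1\le|\xi|^2/\Pi$. There the Cauchy--Schwarz inequality for the form $A(p)$ gives
$$A(p):\nabla_\e^2\Gamma\le C(1+|p|^2)+C\Pi^{-1}A(p)(\xi,\xi)\le C(k^2+\Pi^{-1})|\xi|^2 .$$
In both regions, for some $\nu\ge\mu$,
$$\QQ_\e[w]\le\big(\nu(k^2+\Pi^{-1})+\Phi''\big)|\xi|^2 .$$
Take $\Phi=\nu^{-1}\log E$, where $E(s)=1+\kappa s\log(1/s)$. Reduce $\delta$ so that $\delta\le e^{-2}$ and $\delta\log(1/\delta)\le1/(2\nu^2)$. Choose $\kappa\ge2\nu^2$ so large that $\Phi(\delta)\ge2L$. Then $E\le\kappa/\nu^2$ on $(0,\delta]$, and so
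$$\Phi'\ge\nu,\qquad\Phi''=-\nu(\Phi')^2-\frac\kappa{\nu Es}\le-\nu\big((\Phi')^2+s^{-1}\big).$$
Hence $\QQ_\e[w]\le0$, and $u\le w$ by comparison. Taking $x_0$ nearest to $x$, and arguing in the same way for $-u$, we get
$$|u-\varphi|\le C\omega(\dist(x,\p\Om)),\qquad\omega(s)=s\log(e+1/s).$$
Lemma \ref{translation} turns this into the stated modulus of continuity.

\emph{Existence.} Exhaust $\Om$ by smooth convex domains. On each of them, \eqref{epsbound} and Lemmas \ref{translation} and \ref{existence} provide a solution for every $\e>0$. The modulus $\omega$ is uniform along the exhaustion. By Proposition \ref{interior}, a subsequence converges to a solution on $\Om$. Proposition \ref{limits} completes the proof.
\end{proof}

\section{Appendix: examples}

By \eqref{hconvex}, the ball $\BB_{\varrho_0}$ has $B>0$ at every boundary point, so it satisfies (H1) and (H2). Both conditions are invariant under left translations and dilations. Theorems \ref{main} and \ref{long} therefore apply to all the sets $x_0\delta_s(\BB_{\varrho_0})$, $s>0$, in every Carnot group.

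\begin{proof}[Proof of Corollary \ref{convexcor}]
In step two the curves $x\exp(sv)$ are lines. So for a convex domain, $B\ge0$ on horizontal tangent vectors, and (H1) holds. If (H2) holds, Theorem \ref{main} gives \eqref{grad} for $\e\le\e_0$, while \eqref{epsbound} and Lemma \ref{translation} give it for $\e_0\le\e\le1$. If (H2) fails, take the polynomial $\varphi$ of Proposition \ref{necessity}; we may add a constant to make it positive. By Proposition \ref{limits}, the bound \eqref{grad} would produce a Lipschitz minimal graph with this boundary value, which is impossible.

The Kor\'anyi ball is smooth and convex. At its poles $x_0=(0,0,\pm1)$, the function $\rho=1-|x_H|^4-x_3^2$ satisfies $\rho(x_0\exp(sv))=-s^4|v|^4$ for $v\in V^1$. So the poles are characteristic and $B=0$ there.

Finally let $r\ge3$. For $v\in V^1$, the $V^3$ component of $\frac{d^2}{ds^2}\,x\exp(sv)$ at $s=0$ is $\frac16[v,[v,x_H]]$. This is not identically zero. Otherwise $[v_1,[v_2,v_3]]$ would be alternating on $V^1$, and the Jacobi identity would force $V^3=0$. So there are a coordinate $x_j$ of degree three and a point $x_0$ with $\nabla_0^2x_j(x_0)\ne0$. Add an affine function of $x_H$ to $x_j$, and change the sign if necessary. This gives a non-constant affine function $\Pi$ such that, at $x_0$,
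$$\Pi=0,\qquad\nabla_0\Pi=0,\qquad S:=-\nabla_0^2\Pi\ne0,\qquad\tr S\le0 .$$
Then $S^\#$ has a negative eigenvalue. For small $\tau>0$, the Euclidean ball $\{\Pi>\tau|x-x_0|^2\}$ violates (H1) at its characteristic point $x_0$.
\end{proof}

\end{document}
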